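# Depth preservation for wildly ramified tori: counterexamples and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Mishra's paper [Mi] asserts that the local Langlands correspondence preserves depth for every torus, once the depth of a parameter is measured by pulling back to induced tori. We show that this is false over every non-archimedean local field. It holds for all tori split by a Galois extension $L/F$ if and only if the wild inertia group of $L/F$ is cyclic. It can fail at arbitrarily large depth and by an arbitrarily large amount. We give a short proof of corrected statements that hold for all tori.

## 1. Introduction

Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$, uniformizer $\pi$, and residue field $k$ of order $q$ and characteristic $p$. Let $v$ be the valuation on $F^{\rm sep}$ with $v(\pi)=1$. Let $T$ be an $F$-torus, $\chi$ a character of $T(F)$, and $\varphi\in H^1(W_F,\widehat T)$ its parameter. The main theorem of [Mi] (Theorem A, restated as Theorem 4.10) is the equality

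$$\operatorname{dep}(\varphi)=\operatorname{dep}(\chi).\tag{A}$$

Here $\operatorname{dep}(\chi)$ refers to Yu's minimal congruence filtration $T(F)_r$, and $\operatorname{dep}(\varphi)$ is a supremum over morphisms from induced tori to $T$. Section 2 recalls both definitions.

**Statement (A) is false, so it has no proof at full strength.** This paper disproves it and proves what remains true.

### Previous results

Yu [Y1, §7.10] proved depth preservation for tamely ramified tori. Mishra and Pattanayak [MP] computed how the standard depth changes for induced tori; see also Aubert and Plymen [AP]. Solleveld and Xu [SX] treated standard depth zero for arbitrary tori. Aubert and Varma [AV] studied the minimal congruence filtration over close fields. The definition of $\operatorname{dep}(\varphi)$ and the inequality $\operatorname{dep}(\varphi)\le\operatorname{dep}(\chi)$ are due to Mishra. I know of no other claimed proof of (A) and of no earlier counterexample.

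### Results

For $r>0$, let $N_r\subset T(F)$ be the subgroup generated by the images $f(R(F)_r)$, where $f:R\to T$ runs over the $F$-morphisms from induced tori.

**Theorem 1 (corrected statements for all tori).** Let $T$ be split by a finite Galois extension $L/F$ with ramification index $e$ and different $\mathfrak p_L^{\delta}$. Put $c=(\delta-e+1)/e$.

(a) $\operatorname{dep}(\varphi)=\inf\{r>0:\chi(N_r)=1\}$.

(b) $\operatorname{dep}(\varphi)\le\operatorname{dep}(\chi)\le c+\max\{c,\operatorname{dep}(\varphi)\}$.

(c) The Moy–Prasad depth of $\chi$ equals $\inf\operatorname{dep}_R(\eta)$. The infimum is over all morphisms $j:T\to R$ *to* induced tori and all $\eta\in H^1(W_F,\widehat R)$ such that $\widehat j\circ\eta$ and $\varphi$ have the same restriction to inertia.

Thus exact depth preservation can be restored by changing the filtration, as in (a). It can also be restored by reversing the arrows and using the usual Moy–Prasad filtration, as in (c). Since $c=0$ when $L/F$ is tame, (b) contains (A) for tame tori.

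**Theorem 2 (when (A) holds).** Let $L/F$ be a finite Galois extension with wild inertia group $P$.

(a) If $P$ is not cyclic, there are a torus $T$ split by $L$ and a character $\chi$ with $\operatorname{dep}(\varphi)=0<\operatorname{dep}(\chi)$. Every $F$ has such an extension $L$.

(b) If $P$ is cyclic, then (A) holds for every character of every torus split by $L$. It also holds for every torus that becomes induced over a tame extension.

For example, (A) fails for the norm-one torus of $\mathbb Q_2(\zeta_8)/\mathbb Q_2$.

**Theorem 3 (failure at large depth).** Suppose $k\supset\mathbb F_{p^2}$. Let $b$ be a positive integer prime to $p$ such that $2b\le v(p)$, which is automatic in characteristic $p$, and such that

$$\gamma:=\frac{(2p-1)b}{p^2}-\Big\lceil\frac bp\Big\rceil>0 .$$

Let $L=F(x)$ with $x^{p^2}-x=\pi^{-b}$, and let $T$ be the norm-one torus of $L/F$. For every integer $n\ge3b$ there is a character $\chi$ of $T(F)$ with

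$$\operatorname{dep}(\chi)\ge n,\qquad\operatorname{dep}(\varphi)\le n-\gamma .$$

For $p=2$ and $b=3$ we get $\gamma=1/4$, and $\gamma\to\infty$ as $b\to\infty$. These extensions have $c=(p^2-1)b/p^2$, so $\gamma>c/(p+1)-1$. For fixed $p$, the error term in Theorem 1(b) therefore has the right order of magnitude.

The main new results are Theorems 2 and 3. Theorem 1 needs only classical tools. No result of [Mi] is used.

### The gap in the original proof

Lemma 4.9 of [Mi] asserts that $T(F)_r=N_r\,T(F)_{r+}$ for all $r>0$. Its proof, through Proposition 2.3, uses generation by induced tori at integer levels, where this is not part of the definition of the filtration. It then descends from $F^{\rm ur}$ to $F$ by treating the maps between graded pieces as linear over the residue field, which they need not be. The lemma implies (A), so it is false. I make no claim about the truth of the later theorems of [Mi] whose proofs use (A).

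## 2. Definitions and standard facts

For a field $E\subset F^{\rm sep}$ containing $F$ and for $r>0$, put

$$E_r=\{y\in E:v(y)\ge r\},\qquad U_r(E)=1+E_r .$$

The subscript $r+$ denotes strict inequality. A torus is *induced* if it is a product of tori $\operatorname{Res}_{E/F}\mathbb G_m$. We write $\operatorname{Nm}$ for norms.

### Filtrations

Let $\mathcal T_0$ be the connected Néron model of $T$, and put $T(F)_0=\mathcal T_0(\mathcal O)$. For $r>0$, the naive and Moy–Prasad filtrations are

$$T(E)^{\rm nv}_r=\{t\in T(E):v(\xi(t)-1)\ge r\text{ for all }\xi\in X^*(T)\},$$
$$T(F)^{\rm MP}_r=T(F)_0\cap T(F)_r^{\rm nv}.$$

The naive filtration is functorial, and it restricts to the naive filtration on any subtorus.

The minimal congruence filtration is $T(F)_r=\mathcal T_r(\mathcal O)$, for the following smooth affine models $\mathcal T_r$ (see [Y2], and [KP, §B.10] with its errata).

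* For $0<r<1$, the group $T(F^{\rm ur})_r=\mathcal T_r(\mathcal O^{\rm ur})$ is generated by the first congruence subgroup of $\mathcal T_0(\mathcal O^{\rm ur})$ and the images of $R(F^{\rm ur})^{\rm nv}_r$ under all morphisms from induced $F^{\rm ur}$-tori $R$.
* For $r\ge0$, $\mathcal T_{r+1}$ is the first congruence model of $\mathcal T_r$. Thus $T(F)_{r+1}$ is the kernel of the surjection $\mathcal T_r(\mathcal O)\to\mathcal T_r(k)$. For an integer $n\ge1$, $T(F)_n$ is the kernel of $\mathcal T_0(\mathcal O)\to\mathcal T_0(\mathcal O/\pi^n)$.

This filtration is decreasing, functorial, and compatible with unramified base change. On induced tori it is the naive filtration. Since $T$ embeds in an induced torus, functoriality gives

$$N_r\subset T(F)_r\subset T(F)_r^{\rm nv}\qquad(r>0).\tag{1}$$

### Depths

Put $\operatorname{dep}(\chi)=\inf\{r>0:\chi(T(F)_r)=1\}$. The Moy–Prasad depth is defined in the same way from $T(F)^{\rm MP}_r$.

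For $R=\operatorname{Res}_{E/F}\mathbb G_m$ and $\eta\in H^1(W_F,\widehat R)$, let $t(\eta)$ be the infimum of the $t\ge0$ such that $\eta$ restricts trivially to $W_F^{t+}$. Put

$$\operatorname{dep}_R(\eta)=\psi_{E/F}(t(\eta))/e(E/F),$$

where $\psi_{E/F}$ is the inverse Herbrand function. For a product of such tori, take the maximum over the factors. Definition 4.2 of [Mi] is

$$\operatorname{dep}(\varphi)=\sup_{f:R\to T,\ R\text{ induced}}\operatorname{dep}_R(\widehat f\circ\varphi).$$

Since (A) concerns cohomology classes, "restricts trivially" refers to the class. Remark 7 shows that (A) also fails if the definition is applied to a chosen cocycle.

### Facts used

We use ramification theory and local class field theory as in [S], together with the following results.

* **(F1)** The correspondence for tori is a functorial group isomorphism. For $\operatorname{Res}_{E/F}\mathbb G_m$ it is given by class field theory and Shapiro's lemma [Y1].
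* **(F2)** A character is trivial on $T(F)_0$ if and only if its parameter restricts trivially to inertia [M15, Theorem 1]. This is used only for Theorem 1(c).
* **(F3)** Let $K$ be a finite extension of $F^{\rm ur}$. For $M/K$ finite Galois, $M^\times$ is cohomologically trivial [S, X §7]. Consequently $H^1(K,Q)=0$ for every torus $Q$.
* **(F4)** The Kottwitz map from $T(F^{\rm ur})$ to the inertia coinvariants of $X_*(T)$ is functorial and surjective, with kernel $T(F^{\rm ur})_0$ [HR].
* **(F5)** If $Z$ is a smooth $\mathcal O$-scheme, every morphism $Z_F\to T$ extends to a morphism from $Z$ to the Néron (lft) model of $T$ [BLR, §10.1].
* **(F6)** Let $P$ be a finite cyclic group and $Y$ a $P$-lattice with $H^1(H,Y)=0$ for all $H\le P$. Then $Y$ is a direct summand of a permutation lattice [EM, Theorem 1.5].

## 3. Proof of Theorem 1

The first lemma is the computation of [MP].

**Lemma 4.** If $R$ is induced and $\eta$ is the parameter of a character $\theta$ of $R(F)$, then $\operatorname{dep}_R(\eta)=\operatorname{dep}(\theta)$.

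*Proof.* We may take $R=\operatorname{Res}_{E/F}\mathbb G_m$ and view $\theta$ as a character of $W_E$. By Shapiro's lemma and Mackey's formula, $\eta$ is trivial on the normal subgroup $W_F^{t+}$ if and only if $\theta$ is trivial on

$$W_F^{t+}\cap W_E=W_E^{\psi_{E/F}(t)+}.$$

Reciprocity maps this group onto $U_{r+}(E)$, where $r=\psi_{E/F}(t)/e(E/F)$. ∎

The second lemma is the classical averaging argument with an element of trace one. Related trace and norm estimates appear in [CDT, §2].

**Lemma 5.** If $r>2c$, then $T(F)^{\rm nv}_r\subset\operatorname{Nm}_{L/F}\big(T(L)^{\rm nv}_{r-c}\big)\subset N_{r-c}$. In particular, all the groups $N_s$ are open.

*Proof.* The second inclusion holds because $\operatorname{Res}_{L/F}T_L$ is induced.

Put $X=X_*(T)$, so that $T(L)^{\rm nv}_s=X\otimes U_s(L)$. For each $s>0$, the map $1+y\mapsto y$ induces a Galois-equivariant isomorphism

$$X\otimes U_s(L)/U_{2s}(L)\ \cong\ X\otimes L_s/L_{2s}.$$

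Since $\operatorname{Tr}\mathfrak p_L^{\,i}=\pi^{\lfloor(i+\delta)/e\rfloor}\mathcal O$, there is $a\in L$ with $\operatorname{Tr}a=1$ and $v(a)\ge-c$.

Let $t\in T(F)_r^{\rm nv}$, and let $y\in X\otimes L_r$ represent it modulo $X\otimes L_{2r}$. Then $\sigma y\equiv y$ modulo $X\otimes L_{2r}$ for all $\sigma\in\operatorname{Gal}(L/F)$. Hence

$$\sum_\sigma\sigma(ay)\equiv y\pmod{X\otimes L_{2r-c}}.$$

So an element $u\in T(L)^{\rm nv}_{r-c}$ corresponding to $ay$ satisfies $t/\operatorname{Nm}(u)\in T(F)^{\rm nv}_{2r-2c}$.

Repeat with $2r-2c$ in place of $r$. Each step doubles $r-2c$. The product of the successive elements $u$ therefore converges in $T(L)^{\rm nv}_{r-c}$, and its norm is $t$. ∎

*Proof of Theorem 1.*

(a) The parameter of $\chi\circ f$ is $\widehat f\circ\varphi$. By Lemma 4, $\operatorname{dep}(\varphi)=\sup_f\operatorname{dep}(\chi\circ f)$, which is the stated infimum.

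(b) The first inequality follows from (a) and (1). If $r>\max\{c,\operatorname{dep}(\varphi)\}$, then (1), Lemma 5 and (a) give $T(F)_{r+c}\subset N_r\subset\ker\chi$. This proves the second.

(c) Let $\eta$ be the parameter of $\theta$. By (F1) and (F2), the condition on $\eta$ says that $\theta\circ j=\chi$ on $T(F)_0$. Since $j(T(F)^{\rm MP}_r)\subset R(F)_r$, the Moy–Prasad depth of $\chi$ is at most $\operatorname{dep}(\theta)=\operatorname{dep}_R(\eta)$.

Conversely, suppose $\chi$ kills $T(F)_r^{\rm MP}$. Let $j$ be the embedding of $T$ in $R=\operatorname{Res}_{L/F}T_L$. Then $T(F)_0/T(F)_r^{\rm MP}$ injects into the discrete group $R(F)/R(F)_r$. So $\chi|_{T(F)_0}$ extends to a character $\theta$ of $R(F)$ of depth at most $r$. ∎

## 4. The counterexamples

For a multiplicative $\Gamma$-module $A$, let $I_\Gamma A$ be the subgroup generated by the elements $\sigma(a)/a$.

**Lemma 6.** Let $K/F$ be finite separable, let $M/K$ be finite Galois with group $\Gamma$, and let $S$ be the norm-one torus of $M/K$. For every morphism $f:R\to S$ from an induced $K$-torus,

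$$f(R(K))\subset I_\Gamma M^\times,\qquad f(R(K)^{\rm nv}_r)\subset I_\Gamma U_r(M).$$

*Proof.* We may take $R=\operatorname{Res}_{E/K}\mathbb G_m$. Put $E_0=E\cap M$. Morphisms $R\to\operatorname{Res}_{M/K}\mathbb G_m$ are the characters of $R$ defined over $M$. These have a basis indexed by the $\operatorname{Gal}(K^{\rm sep}/M)$-orbits of embeddings of $E$, that is, by the embeddings of $E_0$. Hence

$$f(u)=\prod_{\sigma\in\Gamma}\sigma(w)^{n_\sigma},\qquad w=\operatorname{Nm}_{E/E_0}(u),$$

for some integers $n_\sigma$. Since $f$ lands in $S$, we have $\sum n_\sigma=0$. Thus $f(u)=\prod(\sigma(w)/w)^{n_\sigma}$. If $u\in U_r(E)$, then $w\in U_r(M)$. ∎

### Proof of Theorem 2(a)

The finite quotient used here is the group of $R$-equivalence classes of a norm-one torus, computed by Colliot-Thélène and Sansuc [CS].

Put $K=L^P$. A non-cyclic $p$-group has a quotient $(\mathbb Z/p)^2$. So $L$ contains a totally ramified Galois extension $M/K$ with group $\Gamma\cong(\mathbb Z/p)^2$. Let $S$ be its norm-one torus and put $T=\operatorname{Res}_{K/F}S$. Then $L$ splits $T$.

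Put $D=I_\Gamma M^\times\subset T(F)$. Cup product with the fundamental class gives

$$T(F)/D=\widehat H^{-1}(\Gamma,M^\times)\cong\widehat H^{-3}(\Gamma,\mathbb Z)=H_2(\Gamma,\mathbb Z)\cong\mathbb Z/p .$$

Let $\chi$ be a nontrivial character of this quotient.

*The parameter has depth zero.* A morphism $R\to T$ from an induced $F$-torus corresponds to a morphism $R_K\to S$, and the map $R(F)\to T(F)=S(K)$ factors through $R(K)$. By Lemma 6 its image lies in $D$. Thus $N_r\subset D$ for all $r>0$. Lemma 5 shows that $\chi$ is continuous, and Theorem 1(a) gives $\operatorname{dep}(\varphi)=0$.

*The character has positive depth.* Choose $t\in T(F)$ with $\chi(t)\ne1$. The extension $MK^{\rm ur}/K^{\rm ur}$ has group $\Gamma$. By (F3),

$$t=\prod_{\sigma\in\Gamma}\sigma(u_\sigma)/u_\sigma\qquad\text{with }u_\sigma\in(MK^{\rm ur})^\times .$$

Fix a uniformizer $\varpi$ of $M$. Write $u_\sigma=\varpi^{n_\sigma}\zeta_\sigma w_\sigma$, where $\zeta_\sigma\in K^{\rm ur}$ is a root of unity and $w_\sigma$ is a principal unit. The $\zeta_\sigma$ cancel, and the powers of $\varpi$ contribute an element of $D$. Dividing $t$ by that element does not change $\chi(t)$. So we may assume

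$$t=\prod_\sigma\sigma(w_\sigma)/w_\sigma .$$

Put $R=\operatorname{Res}_{M/F}\mathbb G_m$ and $\epsilon=1/e(M/F)<1$. The $K$-algebra $K\otimes_FF^{\rm ur}$ is a product of copies of $K^{\rm ur}$. The group $R(F^{\rm ur})_\epsilon$ is the corresponding product of copies of the principal units of $MK^{\rm ur}$.

Apply the last formula for $t$ in each factor. It shows that $t$ is a product of images of elements of $R(F^{\rm ur})_\epsilon$ under the morphisms $R\to T$, $w\mapsto\sigma(w)/w$. By the definition of the filtration,

$$t\in T(F)\cap T(F^{\rm ur})_\epsilon=T(F)_\epsilon .$$

Hence $\operatorname{dep}(\chi)\ge\epsilon>0$.

*Existence of $L$.* Let $F_2/F$ be the unramified quadratic extension. By class field theory, $F_2$ has a finite abelian extension with wild inertia group $U_1(F_2)/U_2(F_2)\cong(\mathbb F_{q^2},+)$. This group is not cyclic. Take for $L$ the Galois closure of that extension over $F$. ∎

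### Proof of Theorem 3

Put $m=p^2$, $h=\lceil b/p\rceil$ and $s=n-\gamma$. Since $0<\gamma<b$, $h\le b$ and $n\ge3b$,

$$b\le s<n,\qquad 2s\ge n+h,\qquad s+(2p-1)b/m=n+h.\tag{2}$$

**Step 1: the extension.** We have $v(x)=-b/m$. So $L/F$ is totally ramified of degree $m$, and

$$v\Big(\sum_{0\le i<m}y_ix^i\Big)=\min_i v(y_ix^i)\qquad(y_i\in F).\tag{3}$$

Let $g(X)=X^m-X-\pi^{-b}$. The coefficients of $g(x+Y)-(Y^m-Y)$ have valuation greater than $v(p)-b\ge b$. The field $F$ contains $m$ elements $a$ with $a^m=a$. For each of them, Hensel's lemma gives a root $x+a+z_a\in L$ of $g$ with $v(z_a)>b$. Hence $L/F$ is Galois. Call its group $G$.

For $\sigma\ne1$ we have $v(\sigma(x)/x-1)=b/m$. Since $m\,v(x)$ is prime to $p$, the extension has the single ramification break $b$. In particular $\psi_{L/F}(b)=b$ and $\delta=(m-1)(b+1)$. The equation for $x$ also gives

$$x^{-1}=\pi^b(x^{m-1}-1),\qquad\operatorname{Tr}(x^{-1})=-\pi^b.\tag{4}$$

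**Step 2: an almost invariant linear form.** Let $\ell:L\to F$ take the coefficient of $x^{p-1}$. By (3), $v(\ell(y))\ge v(y)$. We claim that

$$v\big(\ell(\sigma y-y)\big)\ge v(y)+(2p-1)b/m\qquad(\sigma\in G,\ y\in L).\tag{5}$$

By (3) it suffices to treat $y=y_ix^i$. Let $\sigma x=x+a+z_a$. Replacing $\sigma x$ by $x+a$ changes $\sigma y$ by an element of valuation at least $v(y)+b$. This is harmless because $2p-1\le m$.

What remains is zero if $i<p$, and otherwise equals

$$y_i\binom{i}{p-1}a^{i-p+1},\qquad\text{where }v(y_i)=v(y)+ib/m .$$

If $i\ge2p-1$, this gives (5) directly. If $p\le i\le2p-2$, the binomial coefficient is divisible by $p$, and $v(p)\ge b$ gives (5).

**Step 3: the character.** Choose an additive character $\omega$ of $F$ that is trivial on $\pi^{n+h+1}\mathcal O$ but not on $\pi^{n+h}\mathcal O$. Define

$$\theta(1+y)=\omega(\ell(y))\qquad(v(y)>s).$$

Since $2s\ge n+h$, this is a character of $U_{s+}(L)$. By (2) and (5) it is $G$-invariant. Extend $\theta$ to a character of $L^\times$, and let $\chi$ be its restriction to $T(F)$.

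For $r>s$, Lemma 6 gives $N_r\subset I_GU_r(L)\subset\ker\theta$. By Theorem 1(a), $\operatorname{dep}(\varphi)\le s$.

**Step 4: $\chi$ is nontrivial on $T(F)_n$.** Regard the lattice $\Lambda=\mathfrak p_L^{\,b}$ as an affine space over $\mathcal O$, and consider the polynomial

$$\Phi(y)=\pi^{-b}\big(\operatorname{Nm}(1+y)-1\big).$$

Since $\psi_{L/F}(b)=b$, we have $\operatorname{Nm}(1+\Lambda)\subset1+\pi^b\mathcal O$ [S, V §6, Proposition 8]. The same holds after every finite unramified extension of $F$. So $\Phi$ takes integral values on $\Lambda\otimes\mathcal O^{\rm ur}$. The residue field of $\mathcal O^{\rm ur}$ is infinite, so $\Phi$ has integral coefficients.

The linear part of $\Phi$ is $\pi^{-b}\operatorname{Tr}$. By (4), it takes the value $-1$ at $x^{-1}\in\Lambda$. Thus the smooth locus $Z$ of the $\mathcal O$-scheme $\Phi=0$ contains the zero section.

By (F5), $y\mapsto1+y$ extends to a morphism from $Z$ to the Néron model of $T$. A zero of $\Phi$ in $\pi^n\Lambda$ is an $\mathcal O$-point of $Z$ congruent to $0$ modulo $\pi^n$. Its image is therefore congruent to the identity modulo $\pi^n$. In other words,

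$$y\in\pi^n\Lambda\ \text{ and }\ \Phi(y)=0\quad\Longrightarrow\quad1+y\in T(F)_n.\tag{6}$$

Choose $\alpha\in\pi^{n+h}\mathcal O$ with $\omega(\alpha)\ne1$. Then

$$v(\alpha x^{p-1})\ge n+\frac bp-\frac{(p-1)b}{m}=n+\frac bm,$$

so $\alpha x^{p-1}\in\pi^n\Lambda$. The polynomial $\beta\mapsto\Phi(\alpha x^{p-1}+\beta x^{-1})$ has integral coefficients. Its constant term lies in $\pi^n\mathcal O$, and its linear coefficient is a unit. By Hensel's lemma it has a root $\beta\in\pi^n\mathcal O$.

By (6), $t=1+\alpha x^{p-1}+\beta x^{-1}$ lies in $T(F)_n$. Also $v(t-1)>s$, and $\ell(x^{-1})=0$ by (4). Hence $\chi(t)=\omega(\alpha)\ne1$, and $\operatorname{dep}(\chi)\ge n$. ∎

**Remark 7.** Suppose one fixes a cocycle $\varphi$ and defines $t(\widehat f\circ\varphi)$ by the vanishing of the cocycle itself. Theorem 3 still holds.

Indeed, every $f:\operatorname{Res}_{E/F}\mathbb G_m\to T$ factors through the norm to $E_0=E\cap L$, whose dual is injective. Since $\psi_{E/E_0}(u)\le e(E/E_0)\,u$, it suffices to consider $E\subset L$. Then $W_F^{b+}$ acts trivially on $\widehat R$. So the two definitions of $t(\widehat f\circ\varphi)$ agree unless both values are at most $b$. In that case the contribution to the depth is at most $b\le s$.

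## 5. Proof of Theorem 2(b)

Let $G=\operatorname{Gal}(L/F)$, with inertia group $I$ and wild inertia group $P$. Fix $0<\epsilon<1/e(L/F)$. By Theorem 1(a), it suffices to prove that $N_r=T(F)_r$ for all $r>0$. We do this by counting.

**Lemma 8.** Let $Q$ be a torus split by $L$. Suppose that $Y=X_*(Q)$, viewed as a $P$-lattice, is a direct summand of a permutation lattice. Write $Q_r=Q(F)_r^{\rm nv}$. For $r>0$:

1. $H^1(\operatorname{Gal}(F'/F),Q(F')^{\rm nv}_r)=0$ for every finite unramified $F'/F$;
2. $[Q_r:Q_{r+1}]=q^{\dim Q}$;
3. $[Q_\epsilon:Q_1]=q^{\dim Q-\operatorname{rk}Y^I}$.

*Proof.* Replacing $L$ by $LF'$ does not change $P$, so assume $F'\subset L$. Put $K=L^P$, with residue field $k_K$, and $\Delta=G/P$. Put

$$A_r=(Y\otimes U_r(L))^P,\qquad B_r=(Y\otimes L_r)^P .$$

Both $A_r/A_{r+}$ and $B_r/B_{r+}$ embed in $Y\otimes L_r/L_{r+}$. We claim that they have the same image $V_r$, and that $V_1=Y^P\otimes L_1/L_{1+}$.

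Both claims pass to direct sums and direct summands of $P$-lattices, so take $Y=\mathbb Z[P/H]$. Then $B_r=L_r^H$ and $A_r=1+L_r^H$, which proves the first claim. The second holds because $P$ acts trivially on $L_1/L_{1+}$, and $K_1$ surjects onto this group.

Now $V_r$ is a $k_K$-vector space with a semilinear action of $\Delta$. The group $I/P$ has order prime to $p$, and $G/I=\operatorname{Gal}(k_K/k)$. Hilbert's Theorem 90 therefore gives $H^1(\Delta,V_r)=0$. By successive approximation,

$$H^1(\Delta,A_r)=H^1(\Delta,B_r)=0\qquad(r>0).$$

Inflation is injective on $H^1$, so (1) of the lemma follows.

The vanishing also gives $Q_r/Q_{r+}\cong V_r^\Delta\cong B_r^\Delta/B_{r+}^\Delta$. The group $B_r^\Delta$ is a lattice in an $F$-vector space of dimension $\dim Q$, and $B_{r+1}^\Delta=\pi B_r^\Delta$. This proves (2).

Finally, $V_1^\Delta\cong(Y^I\otimes k_K)^{G/I}$ has order $q^{\operatorname{rk}Y^I}$. Since $Q_{1+}=Q_{1+\epsilon}$, statement (3) follows from (2) with $r=\epsilon$. ∎

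### A resolution of $T$

We use a flasque resolution in the sense of [CS]. Put $X=X_*(T)$, $d=\dim T$ and $\rho=\operatorname{rk}X^I$. Consider the map

$$X_R=\bigoplus_{H\le G}\mathbb Z[G/H]\otimes X^H\longrightarrow X,\qquad gH\otimes\lambda\mapsto g\lambda,$$

where $G$ acts only on the first factors. It is surjective on $H$-invariants for every $H\le G$. It therefore defines an exact sequence of tori

$$1\to Q\to R\xrightarrow{\,f\,}T\to1$$

with $R$ induced. The lattice $Y=X_*(Q)$ satisfies $H^1(H,Y)=0$ for all $H\le G$.

A morphism from $\operatorname{Res}_{E/F}\mathbb G_m$ to $T$ is a cocharacter of $T$ defined over $E$. Hence every morphism from an induced torus to $T$ factors through $f$. The same holds over every unramified extension of $F$. In particular $N_r=f(R(F)_r)$.

If $P$ is cyclic, then $Y$ satisfies the hypothesis of Lemma 8 by (F6). If $T$ becomes induced over a tame extension, then $X$ is a permutation $P$-lattice. In that case $\operatorname{Ext}^1_P(X,Y)=0$, so $Y$ is a $P$-summand of $X_R$, and the hypothesis again holds.

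Apply Lemma 8 to both $Q$ and $R$. For $F'/F$ finite unramified, the kernel of $f$ on $R(F')_r$ is $Q(F')_r^{\rm nv}$. We obtain

$$T(F)\cap f(R(F^{\rm ur})_r)=N_r,\tag{7}$$

$$[N_r:N_{r+1}]=q^d,\qquad[N_\epsilon:N_1]=q^{d-\rho}.\tag{8}$$

### Level $r=1$

Let $T^+$ be the pro-$p$ Sylow subgroup of $T(F)_0$. It contains $N_\epsilon$ and $T(F)_1$. We first show that $T^+=N_\epsilon$.

Let $t\in T^+$. By (F3), $t=f(u)$ for some $u\in R(F^{\rm ur})$. By (F4) and the exactness of $Y_I\to(X_R)_I\to X_I$, we can multiply $u$ by an element of $Q(F^{\rm ur})$ so that $u\in R(F^{\rm ur})_0$. Then $u^a\in R(F^{\rm ur})_\epsilon$ for some integer $a$ prime to $p$. By (7), $t^a\in N_\epsilon$. Since $T^+/N_\epsilon$ is a finite $p$-group, $t\in N_\epsilon$.

The special fibre of $\mathcal T_0$ is the product of a torus and a connected unipotent group. The torus has dimension at most $\rho$. Indeed, for a prime $l\nmid p|G|$, its $l$-torsion lifts to $T(F^{\rm ur})[l]\cong(X/lX)^I$, which has order $l^\rho$. So the unipotent group has at least $q^{d-\rho}$ rational points. By (8),

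$$[T^+:T(F)_1]\ge q^{d-\rho}=[T^+:N_1].$$

Since $N_1\subset T(F)_1$, the two groups are equal.

### Levels $0<r<1$

The preceding argument applies over every finite unramified extension of $F$. Thus $T(F^{\rm ur})_1=f(R(F^{\rm ur})_1)$. The definition of the filtration now gives $T(F^{\rm ur})_r=f(R(F^{\rm ur})_r)$. By (7), $T(F)_r=N_r$.

### From $r$ to $r+1$

Suppose $T(F)_r=N_r$ for some $r>0$. For each finite unramified $F'/F$ with residue field $k'$, the group $\mathcal T_r(k')$ is a quotient of the pro-$p$ group $T(F')_r$. So the special fibre of $\mathcal T_r$ contains no nontrivial torus. Its identity component is therefore unipotent of dimension $d$, and has $q^d$ rational points. By (8),

$$[T(F)_r:T(F)_{r+1}]=|\mathcal T_r(k)|\ge q^d=[N_r:N_{r+1}].$$

Since $N_{r+1}\subset T(F)_{r+1}$, the two groups are equal. By induction, $N_r=T(F)_r$ for all $r>0$. ∎
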